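# Tail expansions of all orders for weighted series of heavy-tailed random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=\sum c_iX_i$, where the $X_i$ are i.i.d. with tail index $\alpha>0$. Barbe and McCormick expanded $P(S>t)$ to relative order $t^{-m}$, for integers $m<\alpha$ and rapidly summable weights. We remove both restrictions. Our expansion holds to every order allowed by the smoothness of the tails, and for every sequence of weights for which the series converges. We compute the leading constant of each multiple-jump term, which answers the questions Barbe and McCormick left open about infinite mean and infinite variance. For tails with power-logarithmic expansions we obtain a complete and explicit asymptotic series.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. real random variables with tail index $\alpha>0$. Put
$$S=\sum_{i\ge1}c_iX_i,\qquad \bar G(t)=P(S>t),\qquad \bar F_i(t)=P(c_iX>t).$$

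**Previous results.** The strongest expansion I know for infinite series is that of Barbe and McCormick [1, Theorem 2.3.1]:
$$\bar G^{(k)}(t)=\sum_i\sum_{j=0}^m\frac{(-1)^j}{j!}\,E(S-c_iX_i)^j\,\bar F_i^{(j+k)}(t)+o\big(t^{-m-k}P(X>t)\big).\tag{1.1}$$
It requires:

- smooth variation of order $\omega\ge1$, with $\omega>m+k$;
- $m<\alpha$;
- $\sum|c_i|^\varrho<\infty$ for an exponent $\varrho<\min\{1/2,\alpha/(\alpha+\omega)\}$.

Because $m<\alpha$, the accuracy never reaches $P(X>t)^2$. Section 3.4 of [1] leaves three problems open. The first is the second term when $X$ is centered with infinite variance. The second is a conjectured second term for positive series when $\alpha<1$. The third is the signed case when $\alpha<1$, even for finite sums.

Weaker summability was known at first order [7, 9]. There it suffices that $\sum|c_i|^{\alpha-\epsilon}<\infty$ if $\alpha\le2$, and $\sum c_i^2<\infty$ if $\alpha>2$, with $EX=0$ when $\alpha>1$.

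For finite and compound sums, expansions limited by the available moments appear in [3, 4]. The second term for positive summands with $\alpha<1$ appears in [2, 10]. Longer expansions for special power-type tails appear in [8, 11]. Burov [5] studies numerically a binomial hierarchy around the Gaussian law for finite sums, which is algebraically similar to the one below.

**What is new.**

1. Theorem 1 expands $\bar G$ to arbitrary order, for all $\alpha>0$ and weights of any sign. The only condition on the weights is the necessary one, that the series converge. The theorem is uniform in the weights and also covers derivatives. In the setting of (1.1) it improves the error by a power of $t$.
2. Theorem 2 gives the leading constant of every term, for integer and noninteger $\alpha$. Corollary 3 settles the three problems above.
3. Theorem 4 gives a complete expansion in powers of $t$ and $\log t$ whenever the tails of $X$ have one. It needs no smoothness.

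The proof makes the heuristic operator $Ee^{-XD}$ of [1] rigorous by letting it act on band-limited functions. The other tools are classical: Fuk–Nagaev truncation, Bernstein's inequality, dyadic decomposition and termwise Fourier inversion.

## 2. Results

### Assumptions

Write $V(x)=P(|X|>x)$ and $f_\pm(x)=P(\pm X>x)$. Let $C^\omega$ be the space of functions with $\lfloor\omega\rfloor$ bounded continuous derivatives, the last one Hölder of order $\omega-\lfloor\omega\rfloor$.

**(R)** For each $\epsilon>0$ there is $C$ such that
$$C^{-1}y^{-\alpha-\epsilon}\le V(xy)/V(x)\le Cy^{-\alpha+\epsilon}\qquad(x,y\ge1).$$

**(S$_\omega$)** There is $x_0\geq 1$ such that, for each sign occurring among the weights,
$$\|f_\pm(x\,\cdot)\|_{C^\omega[1,2]}\le CV(x)\qquad(x\ge x_0).$$

By Potter's bounds, (R) holds whenever $V$ is comparable to a regularly varying function of index $-\alpha$. Smooth variation of order $\omega$, as defined in [1], implies (S$_\omega$).

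For $K\ge1$, let $\mathcal C(K)$ be the set of weight sequences satisfying
$$\sup_i|c_i|\le K,\qquad\sum_iE\min(1,c_i^2X^2)\le K,\qquad\Big|\sum_iE[c_iX;|c_iX|\le1]\Big|\le K.$$
The last series may converge only conditionally.

*The series $S$ converges almost surely if and only if $c\in\mathcal C(K)$ for some $K$.* This follows from the three-series theorem, since convergence forces $c_i\to0$ and since $\operatorname{Var}(X1_{|X|\le x})\asymp E[X^2;|X|\le x]$ for large $x$.

For derivatives of order $k\ge1$, and only then, we also assume one of the following.

**(D1)** $\sum|c_i|^\varrho\le K$ for a fixed $0<\varrho<\min(1,\alpha)$.

**(D2)** The distribution function of $X$ is in $C^k(\mathbb R)$, and $\max|c_i|\ge1/K$.

### The terms

Fix $t$, and put
$$v_i=P(|c_iX|>t),\qquad v=v(t)=\sum_iv_i,\qquad v_I=\prod_{i\in I}v_i.$$
The letters $I$ and $U$ denote finite sets of indices.

For integers $0\le j<\alpha$, let $\mu_{ij}=E(c_iX)^j$. If $\alpha$ is an integer, also let $\mu_{i\alpha}=E[(c_iX)^\alpha;|c_iX|\le t]$. Define $\ell_i$ and $m_j(I)$ by
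$$\ell_i(z)=\sum_{j\le\alpha}\mu_{ij}\frac{z^j}{j!},\qquad\prod_{i\notin I}\ell_i(z)=\sum_{j\ge0}m_j(I)\frac{z^j}{j!}.$$
The product converges by Lemma 5. Thus $m_j(I)$ is finite for all $j$, even when the corresponding moment is not.

With $D=d/dx$, define
$$F_if(x)=Ef(x-c_iX),\qquad L_i=\ell_i(-D),\qquad R_i=F_i-L_i.$$
Here $L_i$ is the Laplace character of [1]. These operators act, and commute, on finite sums of distributional derivatives of bounded functions. Set
$$R_I=\prod_{i\in I}R_i,\qquad \Theta=1_{(-\infty,0)},\qquad J_I=R_I\Theta.$$
On $(0,\infty)$ we have $J_{\{i\}}=\bar F_i$ and
$$J_{\{i,n\}}=P(c_iX_i+c_nX_n>\cdot\,)-L_i\bar F_n-L_n\bar F_i.$$
In general, $J_I$ is the joint contribution of large values of the variables in $I$. The terms of the expansion are
$$T_{r,j}(t)=\frac{(-1)^j}{j!}\sum_{|I|=r}m_j(I)\,J_I^{(j+k)}(t)\qquad(r\ge1,\ j\ge0).$$
For integer $\alpha$, the truncation level is held fixed when $J_I$ is differentiated.

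**Theorem 1.** *Let $k\ge0$ be an integer and $\sigma\ge0$ a real number. Assume (R) and (S$_\omega$) with $\omega>k+\sigma$. Let $\sigma^+$ be the least number greater than $\sigma$ of the form $n\alpha+j$ with integers $n,j\ge0$. Fix $\sigma'$ with*
$$\sigma<\sigma'<\min(\sigma^+,\omega-k).$$
*For all $K,N$ there are $C,t_0$ such that the following holds. Let $t\ge t_0$ and $c\in\mathcal C(K)$, and if $k\ge1$ assume (D1) or (D2). Then all derivatives below exist, the series defining $T_{r,j}$ converge absolutely, and*
$$\Big|\bar G^{(k)}(t)-\sum_{(r-1)\alpha+j\le\sigma}T_{r,j}(t)\Big|\le C\big(t^{-k-\sigma'}v(t)+t^{-N}\big).\tag{2.1}$$

For fixed nonzero $c$, the term $t^{-N}$ can be dropped. The proof also gives $T_{r,j}=O(t^{-j-k}v^r)$, with an extra factor $t^\epsilon$ when $\alpha$ is an integer.

To recover (1.1) when the left tail is $O(f_+)$, take $\sigma=m<\alpha$. Only $r=1$ occurs. The weights of [1] satisfy (D1), which gives $v(t)\le CV(t)$ and $m_j(\{i\})=E(S-c_iX_i)^j$ for $j<\alpha$.

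### The constants

Suppose now that $V$ is regularly varying and that $f_+/V\to p=1-q$. Put $(p_i,q_i)=(p,q)$ if $c_i>0$, and $(p_i,q_i)=(q,p)$ if $c_i<0$. Let $\Psi=\Gamma'/\Gamma$ and $\mathrm i=\sqrt{-1}$. Define
$$\phi_i(u)=\begin{cases}-\Gamma(1-\alpha)\,(p_ie^{-\mathrm i\pi\alpha}+q_i)\,u^\alpha,&\alpha\notin\mathbb N,\\[3pt]
\dfrac{u^\alpha}{\Gamma(\alpha)}\Big[(p_i+(-1)^\alpha q_i)(\Psi(\alpha+1)-\log u)+\mathrm i\pi p_i\Big],&\alpha\in\mathbb N.\end{cases}$$

**Theorem 2.** *Assume in addition (S$_\omega$), and let $(r-1)\alpha+l<\omega$. Then, as $t\to\infty$, uniformly over $|I|=r$ and $0<|c_i|\le K$,*
$$J_I^{(l)}(t)=(\kappa(I,l)+o(1))\,t^{-l}v_I,\qquad\kappa(I,l)=\frac{(-1)^l}{\pi}\operatorname{Im}\int_0^\infty e^{-u}u^{l-1}\prod_{i\in I}\phi_i(u)\,du.$$
*For noninteger $\alpha$ this is*
$$\kappa(I,l)=\frac{(-1)^{r+l-1}}{\pi}\,\Gamma(1-\alpha)^r\,\Gamma(r\alpha+l)\operatorname{Im}\prod_{i\in I}(p_ie^{\mathrm i\pi\alpha}+q_i).$$

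**Corollary 3.** *Under these assumptions with $\omega>\alpha$, every convergent series satisfies*
$$P(S>t)=\sum_i\sum_{j\le\alpha}\frac{(-1)^j}{j!}m_j(\{i\})\bar F_i^{(j)}(t)+\sum_{i<n}\kappa_{in}v_iv_n+o(v^2),\tag{2.2}$$
*where*
$$\kappa_{in}=\begin{cases}-\dfrac{\Gamma(1-\alpha)\Gamma(2\alpha)}{\Gamma(\alpha)}\big(2p_ip_n\cos\pi\alpha+p_iq_n+q_ip_n\big),&\alpha\notin\mathbb N,\\[8pt]
\dfrac{\Gamma(2\alpha)}{\Gamma(\alpha)^2}\big(\Psi(\alpha+1)-\Psi(2\alpha)\big)\big(2p_ip_n+(-1)^\alpha(p_iq_n+q_ip_n)\big),&\alpha\in\mathbb N.\end{cases}$$
*The estimate is uniform over $c\in\mathcal C(K)$ with $v(1)\ge1/K$.*

Suppose that $0<\alpha<1$, or that $1<\alpha<2$ and $EX=0$. Then the first double sum in (2.2) is just $\sum P(c_iX>t)$. If also $c_i\ge0$ and $\sum c_i^{\alpha-\epsilon}<\infty$, write $C_a=\sum c_i^a$. Dominated convergence gives
$$\frac{P(S>t)-\sum_iP(c_iX>t)}{V(t)^2}\longrightarrow-p\,(p\cos\pi\alpha+q)\frac{\Gamma(1-\alpha)\Gamma(2\alpha)}{\Gamma(\alpha)}\,(C_\alpha^2-C_{2\alpha}).$$
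For $p=1$ and $\alpha<1$ this is the formula conjectured in [1, (3.4.1)]. Indeed, two integrations by parts show that the constant $I(\alpha)$ there equals $-\Gamma(1-\alpha)^2/\Gamma(1-2\alpha)$.

### Complete expansions

A *power-log expansion* at infinity has the form $\sum_nx^{-\alpha_n}a_n(\log x)$, with polynomials $a_n$ and $0<\alpha_0<\alpha_1<\dots\to\infty$. It means that, for each $N$, the terms with $\alpha_n\le N$ leave an error $O(x^{-N})$. Expansions at $0$ are defined in the same way.

**Theorem 4.** *Suppose that $f_+$ and $f_-$ have power-log expansions, not both zero, and that $S$ converges almost surely. Then $\log Ee^{\mathrm i\xi X}$ has a power-log expansion as $\xi\downarrow0$. The resulting expansions of $\log Ee^{\mathrm i\xi c_iX}$ can be summed over $i$ coefficient by coefficient, and exponentiating gives*
$$Ee^{\mathrm i\xi S}\sim1+\sum_{\gamma,n}b_{\gamma,n}\,\xi^\gamma\log^n\xi.\tag{2.3}$$
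*Moreover, to all orders,*
$$P(S>t)\sim\frac1\pi\sum_{\gamma,n}\operatorname{Im}\Big[b_{\gamma,n}\,\partial_\gamma^n\big(\Gamma(\gamma)e^{-\mathrm i\pi\gamma/2}t^{-\gamma}\big)\Big].\tag{2.4}$$

This covers the Pareto, Burr, Student and Fréchet laws for all parameter values.

For example, let $P(X>x)=x^{-\alpha}$ for $x\ge1$, with $\alpha\notin\mathbb N$. Let $c_i\ge0$ and $\sum c_i^{\min(1,\alpha)}<\infty$. Then
$$Ee^{\mathrm i\xi X}=M(\mathrm i\xi)-\Gamma(1-\alpha)(-\mathrm i\xi)^\alpha,\qquad M(z)=\sum_{j\ge0}\frac{\alpha}{\alpha-j}\frac{z^j}{j!}.$$
Define $e_{r,j}$ by $\prod_i(M(c_iz)+wc_i^\alpha)=\sum e_{r,j}w^rz^j$. Formula (2.4) becomes
$$P(S>t)\sim\sum_{r\ge1,\,j\ge0}\frac{(-1)^{r-1}}\pi\,\Gamma(1-\alpha)^r\,\Gamma(r\alpha+j)\sin(\pi r\alpha)\,e_{r,j}\,t^{-r\alpha-j}.$$

## 3. Estimates

Discard zero weights, take $t$ large, and put $Y_i=c_iX_i/t$ and $Z=\sum Y_i$. In the proofs of the theorems, $\bar G,\bar F_i,\mu_{ij},m_j(I),J_I$ and all operators refer to these rescaled variables. Truncation and evaluation now take place at $1$, and the left side of (2.1) is multiplied by $t^k$. The numbers $v_i=P(|Y_i|>1)$ and the function $v(\cdot)$ are unchanged.

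Let $d=\lfloor\alpha\rfloor$ and $d'=\lceil\alpha\rceil-1$. Fix $\epsilon>0$ so small that $d'<\alpha-2\epsilon$ and $\beta:=\alpha+\epsilon<d+1$. Constants $C$ may depend on the law of $X$ and on the fixed parameters, but not on $c$, $t$ or summation indices. The norm $\|\cdot\|$ is the supremum norm.

Condition (R) gives
$$P(|Y_i|>y)\le Cv_iy^{-\beta}\quad(0<y\le1),\qquad P(|Y_i|>y)\le Cv_iy^{-\alpha+\epsilon}\quad(y\ge1).\tag{3.1}$$
When $y<|c_i|/t$, the first bound follows from $v_i\ge C^{-1}(|c_i|/t)^\beta$. Since $v(K)\le v(1)\le K$, condition (R) also gives
$$v(x)\le Cx^{-\alpha+\epsilon}\qquad(x\ge1).\tag{3.2}$$
Put
$$h=t^{-\theta},\qquad\theta=\min\{1-\epsilon,(\alpha-\epsilon)/\beta\}.$$
Then $v\le Ch^\beta$, and $\theta\to1$ as $\epsilon\to0$.

**Lemma 5.** *The product $\prod_{i\notin I}\ell_i(z)$ converges locally uniformly, and*
$$|m_j(I)|/j!\le C^{1+|I|}(h/2)^j.$$
*For all large $n$, the same bound holds for the products restricted to $i\le n$.*

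*Proof.* For $1\le j\le d$, split $\mu_{ij}$ into the contributions of $|Y_i|\le1/t$ and $|Y_i|>1/t$. By (3.2), the second contributions have absolute sum at most $Ct^{\epsilon-j}$. The first contributions are controlled by the definition of $\mathcal C(K)$. Hence, if $d\ge1$, the series $\sum\mu_{i1}$ converges and
$$\Big|\sum_i\mu_{i1}\Big|\le Ch,\qquad\sum_i\mu_{i1}^2\le Ch^2,\qquad\sum_i|\mu_{ij}|\le Ch^j\quad(2\le j\le d).$$

Let $u_i=\ell_i(z)-1$. Both $\sum u_i$ and $\sum|u_i|^2$ converge locally uniformly, so the product does too. On $|z|\le2/h$ we have $\sum|u_i|^2\le C$ and $|\sum_{i\notin I}u_i|\le C(1+|I|)$. Now use $|1+u|\le\exp(\operatorname{Re}u+|u|^2/2)$ and Cauchy's estimates. The same argument applies to long partial products. ∎

Let $\mathcal B_\lambda$ be the space of bounded functions whose Fourier transform is supported in $[-\lambda,\lambda]$. It is preserved by $D$ and by convolution with finite measures. Bernstein's inequality states that $\|Df\|\le\lambda\|f\|$ for $f\in\mathcal B_\lambda$.

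**Lemma 6.** *If $\lambda\ge1$ and $f\in\mathcal B_\lambda$, then $\|R_if\|\le Cv_i\lambda^\beta\|f\|$.*

*Proof.* Let $\|f\|\le1$. We have $R_if(x)=E\,\mathcal E(Y_i)$, where $\mathcal E(y)$ is $f(x-y)$ minus its Taylor polynomial in $y$. This polynomial has degree $d$ if $|y|\le1$, and degree $d'$ otherwise. By Bernstein's inequality,
$$|\mathcal E(y)|\le C\begin{cases}(\lambda|y|)^{d+1},&|y|\le1/\lambda,\\(\lambda|y|)^d,&1/\lambda<|y|\le1,\\(\lambda|y|)^{d'},&|y|>1.\end{cases}$$
Since $d<\beta<d+1$ and $d'<\alpha-\epsilon$, (3.1) shows that each region contributes at most $Cv_i\lambda^\beta$. ∎

Let $G_If(x)=Ef(x-\sum_{i\notin I}Y_i)$. For $1\le\lambda\le1/h$ and $f\in\mathcal B_\lambda$, we have the exact identity
$$G_If=\sum_{U\supset I}\sum_{j\ge0}\frac{m_j(U)}{j!}(-D)^jR_{U\setminus I}f.\tag{3.3}$$
To prove it, expand $\prod_{i\le n,\,i\notin I}(L_i+R_i)f$ and let $n\to\infty$. The left side converges pointwise. By Lemmas 5 and 6, the terms on the right are dominated by the summable family
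$$C^{1+|U|}\,2^{-j}\,v_{U\setminus I}\,\lambda^{\beta|U\setminus I|}\|f\|.$$

### Separating the large jumps

Fix a smooth nondecreasing function $\chi_0$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For a fixed $\delta\in(0,1/4]$, let $\chi(y)=\chi_0(y/\delta)$. Define
$$B_if(x)=E[\chi(Y_i)f(x-Y_i)],\qquad b_I=\prod_{i\in I}B_i\,\Theta,\qquad A(x)=E\Big[\prod_i(1-\chi(Y_i));\,Z>x\Big].$$
By (3.1), $E\chi(Y_i)\le Cv_i$. Inclusion–exclusion therefore converges absolutely and gives
$$\bar G=A+H,\qquad H=\sum_{I\ne\emptyset}(-1)^{|I|-1}G_Ib_I.\tag{3.4}$$

By Fubini's theorem,
$$b_{\{i\}}(x)=\chi(x)\bar F_i(x)+\int_x^\infty\chi'(y)\bar F_i(y)\,dy.\tag{3.5}$$
Conditions (R) and (S$_\omega$) give $\|\bar F_i\|_{C^\omega[\delta/4,\infty)}\le Cv_i$ for large $t$. So $\|b_{\{i\}}\|_{C^\omega(\mathbb R)}\le Cv_i$. Each $B_i$ is convolution with a measure of mass at most $Cv_i$. Hence
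$$\|b_I\|_{C^\omega}\le C^{|I|}v_I\quad(I\neq\emptyset),\qquad\|H\|_{C^\omega}\le Cv.\tag{3.6}$$

**Lemma 7.** *Given $N\ge1$, let $\delta$ be small enough. Then for large $t$, the function $A$ is $C^k$ on $(3/4,\infty)$, and $|A^{(k)}|\le Ct^{-N}$ there. For $k=0$, condition (S$_\omega$) is not needed.*

*Proof.* We use a Fuk–Nagaev bound. Let $\sum W_i$ be an almost surely convergent series of independent variables, and let $W_i'=W_i1_{|W_i|\le\delta}$. Suppose $|\sum EW_i'|\le\rho$ and $\sum E(W_i')^2\le\rho$. Then
$$P\Big(\sum W_i\ge\tfrac14,\ \sup W_i\le\delta\Big)\le C_\delta\,\rho^{1/(4\delta)}.\tag{3.7}$$
Indeed, we may assume $\rho<1$. On this event $\sum W_i'\ge1/4$. For $u>0$,
$$Ee^{uW_i'}\le\exp\big(uEW_i'+\delta^{-2}e^{u\delta}E(W_i')^2\big).$$
Take $e^{u\delta}=1/\rho$, and apply Fatou's lemma and Markov's inequality.

*The case $k=0$.* Put $a=\min(1,\alpha)/2$. By (3.2), $\sum E[|Y_i|^a;|Y_i|>1/t]\le Ct^{-a}$. Together with $c\in\mathcal C(K)$, this shows that (3.7) applies to $(Y_i)$ with $\rho=Ct^{-a}$. It also applies with any one variable omitted. This proves the case $k=0$.

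*The case (D2).* Choose $n$ with $|c_n|\ge1/K$, and let $w(x)=E[1-\chi(Y_n);Y_n>x]$. Then
$$A(x)=E\Big[w(x-Z+Y_n)\prod_{i\ne n}(1-\chi(Y_i))\Big].$$
The function $w$ vanishes on $[\delta,\infty)$, and $\|w\|_{C^k}\le Ct^k$. Differentiating and using (3.7) gives $|A^{(k)}(x)|\le Ct^{k-a/(4\delta)}$.

*The case (D1).* The series converges absolutely, so we may assume that $|c_i|$ is nonincreasing. Put $\zeta_i(y)=\chi_0(ty/(2x_0|c_i|))$, and take $t$ so large that $2x_0\sum|c_i|/t\le1/4$.

If $Z>1/4$, then some $\zeta_i(Y_i)$ equals $1$. Thus on this event $\sum_n\zeta_n(Y_n)\prod_{i<n}(1-\zeta_i(Y_i))=1$. For $x>3/4$ we get
$$A(x)=\sum_nE\Big[w_n(x-Z+Y_n)\prod_{i<n}(1-\zeta_i(Y_i))\prod_{i\ne n}(1-\chi(Y_i))\Big],$$
where $w_n(x)=E[\zeta_n(Y_n)(1-\chi(Y_n));Y_n>x]$.

The function $w_n$ vanishes on $[\delta,\infty)$. By (S$_\omega$), $\|w_n\|_{C^k}\le C(t/|c_n|)^k$. If the $n$th integrand or one of its derivatives is nonzero, then
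$$\sum_{i<n}Y_i\le\tfrac14,\qquad\text{hence}\qquad\sum_{i>n}Y_i\ge\tfrac14,\qquad\text{and also}\qquad\sup_{i>n}Y_i\le\delta.$$
Choose $\varrho<\varrho'<\min(1,\alpha)$. Then (3.7) applies to $(Y_i)_{i>n}$ with
$$\rho=\sum_{i>n}E|Y_i|^{\varrho'}\le C(|c_n|/t)^{\varrho'-\varrho}.$$
So, for small $\delta$, the $n$th term and its first $k$ derivatives are at most $C(|c_n|/t)^N$. Summing over $n$ finishes the proof. ∎

## 4. Proof of Theorem 1

Let $s=\omega-k$, and let $\mathcal T=\{(r,j):(r-1)\alpha+j\le\sigma\}$. Choose $\tau$ with $\sigma'<\tau<\min(\sigma^+,s)$. Then choose $\epsilon$ so small that $\theta\tau\ge\sigma'$ and
$$(r-1)\beta+j<\tau\ \text{ on }\mathcal T,\qquad(r-1)\beta+j>\tau\ \text{ off }\mathcal T.\tag{4.1}$$
Finally, choose $\delta$ as in Lemma 7, with $r\delta<1/2$ for all $(r,j)\in\mathcal T$.

**Step 1: the cutoff disappears.** For $|U|=r\ge1$, put
$$\Phi_U=\sum_{\emptyset\ne I\subset U}(-1)^{|I|-1}R_{U\setminus I}\,b_I=J_U-\prod_{i\in U}(R_i-B_i)\,\Theta.$$
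The operator $R_i-B_i=(F_i-B_i)-L_i$ is convolution with a distribution supported in $(-\infty,\delta]$. Therefore
$$\Phi_U=J_U\quad\text{on }(r\delta,\infty).\tag{4.2}$$

**Step 2: dyadic decomposition.** Let $\psi$ be smooth and even, supported in $[-1,1]$, and equal to $1$ on $[-1/2,1/2]$. Let $\Pi_\lambda$ be the Fourier multiplier $\psi(\xi/\lambda)$. Its kernel is a rescaled Schwartz function with integral $1$ and vanishing higher moments. Taylor's formula therefore gives
$$\|f-\Pi_\lambda f\|\le C\lambda^{-\omega}\|f\|_{C^\omega}.\tag{4.3}$$

Put $\Delta_1=\Pi_1$ and $\Delta_\lambda=\Pi_\lambda-\Pi_{\lambda/2}$ for $\lambda=2,4,8,\dots$. Then $\Delta_\lambda f\in\mathcal B_\lambda$ and $\|\Delta_\lambda f\|\le C\lambda^{-\omega}\|f\|_{C^\omega}$. Each summand of $\Phi_U$ has at most $r-1$ factors $R_i$. So (3.6) and Lemma 6 give
$$\|\Delta_\lambda\Phi_U\|\le C^rv_U\,\lambda^{(r-1)\beta-\omega}.\tag{4.4}$$
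If $(r-1)\beta+l<\omega$, Bernstein's inequality shows that $\sum_\lambda\Delta_\lambda\Phi_U$ converges in $C^l$, with norm $O(v_U)$. By (4.2) and Lemma 5, the terms $T_{r,j}$ with $(r,j)\in\mathcal T$ are thus well defined and absolutely convergent.

For all $r\ge1$ and $j\ge0$, define
$$E_{r,j,\lambda}=\frac{(-1)^j}{j!}\sum_{|U|=r}m_j(U)\,D^{j+k}\Delta_\lambda\Phi_U.$$
Use Lemma 5, (4.4), and the bounds $\sum_{|U|=r}v_U\le v^r/r!$ and $v\le Ch^\beta$. They give
$$\|E_{r,j,\lambda}\|\le\frac{C^r}{r!}\,2^{-j}\,v\,\lambda^{-s}(h\lambda)^{(r-1)\beta+j}.\tag{4.5}$$

**Step 3: the error at each frequency.** We claim that for every dyadic $\lambda$,
$$\Big\|\Delta_\lambda H^{(k)}-\sum_{(r,j)\in\mathcal T}E_{r,j,\lambda}\Big\|\le Cv\,\lambda^{-s}(h\lambda)^\tau.\tag{4.6}$$

Suppose first that $h\lambda\le1$. Apply (3.3) to each $\Delta_\lambda b_I$ in (3.4). The resulting multiple series converges absolutely, and grouping it by $U$ gives
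$$\Delta_\lambda H^{(k)}=\sum_{r\ge1,\,j\ge0}E_{r,j,\lambda}.$$
The terms outside $\mathcal T$ are bounded by (4.5) and (4.1), which proves (4.6).

Suppose next that $h\lambda>1$. By (3.6), $\|\Delta_\lambda H^{(k)}\|\le Cv\lambda^{-s}$. The finitely many terms in $\mathcal T$ are bounded by (4.5) and (4.1). This proves (4.6) again.

**Step 4: summation.** Since $\tau<s$, summing (4.6) over dyadic $\lambda$ gives
$$\Big\|H^{(k)}-\sum_{(r,j)\in\mathcal T}\frac{(-1)^j}{j!}\sum_{|U|=r}m_j(U)\Phi_U^{(j+k)}\Big\|\le Cvh^\tau\le Cv\,t^{-\sigma'}.$$
Evaluate at $1$, and use (4.2), (3.4) and Lemma 7. Undoing the scaling gives (2.1). ∎

## 5. Proofs of Theorem 2 and Corollary 3

We use the convention $\hat f(\xi)=\int e^{\mathrm i\xi x}f(x)\,dx$. Suppose $E|W|^a<\infty$ for some $a>0$. Fubini's theorem shows that
$$P(W>\cdot\,)-\Theta\quad\text{has Fourier transform}\quad(Ee^{\mathrm i\xi W}-1)/(\mathrm i\xi),\tag{5.1}$$
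which is locally integrable. Expand $R_I=\prod(F_i-L_i)$ and apply (5.1) to each term. The undifferentiated multiples of $\Theta$ cancel, and we obtain
$$\hat J_I(\xi)=\frac1{\mathrm i\xi}\prod_{i\in I}\hat R_i(\xi),\qquad\hat R_i(\xi)=Ee^{\mathrm i\xi Y_i}-\ell_i(\mathrm i\xi)=E\,\mathcal E_\xi(Y_i).$$
Here $\mathcal E_\xi(y)$ is the Taylor remainder of $e^{\mathrm i\xi y}$, as in Lemma 6.

To prove uniformity, it suffices to consider a sequence $t\to\infty$ along which the $r$ weights may vary but keep fixed signs. Regular variation gives vague convergence on $\mathbb R\setminus\{0\}$:
$$v_i^{-1}P(Y_i\in dy)\to\nu_i(dy)=\alpha(p_i1_{y>0}+q_i1_{y<0})|y|^{-\alpha-1}dy.$$
The bounds (3.1) make $\mathcal E_\xi$ uniformly integrable at $0$ and at infinity. Hence
$$\hat R_i(\xi)/v_i\to g_i(\xi):=\int\mathcal E_\xi\,d\nu_i.$$

We also have
$$|\hat R_i(\xi)|\le Cv_i(|\xi|^{\alpha-2\epsilon}+|\xi|^\beta).$$
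For $|\xi|\ge1$ this is Lemma 6. For $|\xi|\le1$, use (3.1), with $|\mathcal E_\xi(y)|\le C|\xi y|^{d+1}$ when $|y|\le1$ and $|\mathcal E_\xi(y)|\le C|\xi y|^{\alpha-2\epsilon}$ when $|y|>1$. By dominated convergence, $J_I/v_I$ converges as a tempered distribution to the distribution $J_\infty$ with transform $\prod g_i(\xi)/(\mathrm i\xi)$.

For $\xi>0$ we have $g_i=p_ig+q_i\bar g$, where
$$g(\xi)=\begin{cases}-\Gamma(1-\alpha)(-\mathrm i\xi)^\alpha,&\alpha\notin\mathbb N,\\[2pt]\dfrac{(\mathrm i\xi)^\alpha}{\Gamma(\alpha)}\big(\Psi(\alpha+1)-\log(-\mathrm i\xi)\big),&\alpha\in\mathbb N.\end{cases}$$
The first line is the classical integral for $\Gamma(-\alpha)$. For the second, let $a\uparrow\alpha$ in
$$\int_0^\infty\mathcal E_\xi(y)y^{-a-1}dy=\Gamma(-a)(-\mathrm i\xi)^a-\frac{(\mathrm i\xi)^\alpha}{\alpha!\,(\alpha-a)}.$$

The analytic continuation of $g_i$ from $\xi>0$ to $\xi=-\mathrm iu$ is $\phi_i(u)$. For $x>0$, Fourier inversion and rotation of the contour give
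$$J_\infty(x)=\lim_{\eta\downarrow0}\frac1\pi\operatorname{Im}\int_0^\infty e^{-(\eta+\mathrm ix)\xi}\prod_{i\in I}g_i(\xi)\frac{d\xi}\xi=\frac1\pi\operatorname{Im}\int_0^\infty e^{-xu}\prod_{i\in I}\phi_i(u)\frac{du}u.$$
Thus $J_\infty^{(l)}(1)=\kappa(I,l)$.

Finally, choose $\epsilon$ and $\delta$ with $(r-1)\beta+l<\omega$ and $r\delta<1/2$. Estimate (4.4) uses no condition on the weights other than $|c_i|\le K$. Together with Bernstein's inequality, it shows that the functions $\Phi_I^{(l)}/v_I$ are uniformly bounded and equicontinuous. By (4.2) and the Arzelà–Ascoli theorem, the convergence of $J_I^{(l)}/v_I$ is therefore uniform near $1$. This proves Theorem 2. ∎

For Corollary 3, apply Theorem 1 with $k=0$ and $\sigma=\alpha$. The terms are $(1,j)$ with $j\le\alpha$, and $(2,0)$. Taking $y=1/t$ in (3.1) gives $v(t)\ge C^{-1}t^{-\alpha-\epsilon}v(1)$ for every small $\epsilon$. So the error in (2.1) is $o(v^2)$. Theorem 2 evaluates $T_{2,0}$. The stated constants follow from $\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin\pi\alpha$ and $\int_0^\infty e^{-u}u^{2\alpha-1}\log u\,du=\Gamma'(2\alpha)$. ∎

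**The smoothness threshold cannot be lowered in general.** Let $1<\omega<\alpha<2$. Let $X$ be symmetric, with $f_+(x)=x^{-\alpha}+x^{-\alpha-\omega}\sin x$ for large $x$. This function is eventually decreasing and satisfies (S$_\omega$). We have
$$P(X_1+X_2>t)-2f_+(t)=2E[f_+(t-X)-f_+(t);|X|\le t/2]+O(t^{-2\alpha}).$$
By symmetry and Taylor's formula, the part $x^{-\alpha}$ contributes $O(t^{-2\alpha})$. By dominated convergence, the other part contributes
$$2t^{-\alpha-\omega}\big((E\cos X-1)\sin t+o(1)\big).$$
Hence (2.2) fails. The same example shows that (2.1), with $k=0$ and $\sigma=1$, fails for every $\sigma'>\omega$.

## 6. Proof of Theorem 4

Here $V(x)\sim Cx^{-\alpha}\log^nx$ for some $\alpha>0$ and $n\ge0$, so (R) holds. Write $\varphi$ and $\varphi_S$ for the characteristic functions of $X$ and $S$. Fix an integer $N\ge2$.

**Expansion of $\varphi$.** For $\xi>0$,
$$\varphi(\xi)-1=\mathrm i\xi\int_0^\infty\big(e^{\mathrm i\xi x}f_+(x)-e^{-\mathrm i\xi x}f_-(x)\big)dx.$$
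Subtract from $f_\pm$ finitely many multiples of functions $x^{-a}\log^nx\,1_{x>1}$, leaving a remainder $O((1+x)^{-N-2})$. This remainder contributes a $C^N$ function of $\xi$. For the subtracted terms, differentiate in $a$ the identity
$$\mathrm i\xi\int_1^\infty e^{\mathrm i\xi x}x^{-a}dx=-\Gamma(1-a)(-\mathrm i\xi)^a-\sum_{j\ge1}\frac{(\mathrm i\xi)^j}{(j-1)!\,(j-a)}.$$
At positive integers $a$ the poles cancel, leaving powers of $\log\xi$. Thus $\varphi-1$, and hence $\log\varphi$, has a power-log expansion.

**Expansion of $\varphi_S$.** For small $\xi>0$, uniformly in $i$,
$$\log\varphi(c_i\xi)=P_i(\xi)+O(|c_i\xi|^N).$$
Here all the $P_i$ lie in one finite-dimensional space spanned by functions $\xi^\gamma\log^n\xi$.

Near $0$, the series $\sum\log\varphi(c_i\xi)$ converges to $\log\varphi_S(\xi)$. Membership of $\mathcal C(K)$ implies $\sum c_i^2<\infty$, so the remainders sum absolutely to $O(\xi^N)$. Hence $\sum P_i$ converges pointwise on an interval. In a finite-dimensional space this implies convergence of the coefficients. Exponentiating proves (2.3).

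**Reduction to low frequencies.** Use the rescaling of Section 3, and put $\Lambda=t^{1/2}$. Each of $f_\pm$ is a finite power-log sum satisfying the bound in (S$_N$), plus an error $O(x^{-N}V(x))$. By (3.5), $b_{\{i\}}$ is therefore the sum of a function with $C^N$ norm $O(v_i)$ and a function with supremum norm $O(v_it^{-N})$. By (4.3),
$$\|(1-\Pi_\Lambda)b_{\{i\}}\|\le Cv_i\Lambda^{-N}.$$
Convolving and summing in (3.4) gives $\|(1-\Pi_\Lambda)H\|\le C\Lambda^{-N}$.

By Lemma 7 and the rapid decay of the kernel of $\Pi_\Lambda$, the quantities $A(1)$, $\Pi_\Lambda A(1)$ and $\Pi_\Lambda\Theta(1)$ are all $O(\Lambda^{-N})$.

Applying (3.4) and Lemma 7 to $\pm S$ also gives $P(|S|>t)\le C(v(t)+t^{-N})$. So $S$ has a finite moment of some positive order, and (5.1) applies. We obtain
$$P(S>t)=\frac1\pi\operatorname{Im}\int_0^\infty e^{-\mathrm i\xi}\big(\varphi_S(\xi/t)-1\big)\psi(\xi/\Lambda)\frac{d\xi}\xi+O(t^{-N/2}).$$

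**Termwise inversion.** Insert the terms of (2.3) with $\gamma\le N$. The remainder contributes $O((\Lambda/t)^N)=O(t^{-N/2})$. For each retained term and $\eta>0$,
$$\int_0^\infty e^{-(\eta+\mathrm i)\xi}(\xi/t)^\gamma\log^n(\xi/t)\frac{d\xi}\xi=\partial_\gamma^n\big(\Gamma(\gamma)(\eta+\mathrm i)^{-\gamma}t^{-\gamma}\big).$$
If the factor $1-\psi(\xi/\Lambda)$ is inserted in this integral, repeated integration by parts bounds it by $O(\Lambda^{-N})$, uniformly in $\eta$. Letting $\eta\downarrow0$ gives (2.4) with error $O(t^{-N/2})$. Since $N$ is arbitrary, the theorem follows. ∎
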